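\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\epsilon}

\begin{document}
\begin{frontmatter}

\title{Black holes split shallow dark solitons into at least four and white holes destroy exactly the counter-propagating ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a dark soliton meeting an event horizon in the nonlinear Schr\"odinger equation with a step stream potential, a model of black and white holes in Bose-Einstein condensates. Earlier simulations suggested that black holes break up solitons and that white holes may destroy them. We solve the collision problem for solitons of small amplitude $\e$, with error bounds, for every transonic step. A black hole turns the soliton into three pulses, each as deep as the incoming one. They follow Korteweg-de Vries equations up to times of order $\e^{-3}$ and resolve into an explicit number $N\geq4$ of dark solitons, exactly one of which escapes upstream. After a collision with a white hole, the Zakharov-Shabat spectrum contains, to leading order, one deeper soliton if the incoming one was co-propagating and none otherwise. All amplitudes are obtained in closed form.
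\end{abstract}

\end{frontmatter}

\section{Introduction}

In general relativity the horizon of a black hole can be crossed in one direction only, and a white hole is its time reverse \cite{fink}. Unruh observed that sound meets such a surface wherever a fluid passes through the sound speed \cite{unruh}. This brought horizons into the laboratory (see the review \cite{barcelo}).

Bose-Einstein condensates are a convenient medium for the analogy \cite{garay,lahav}. The scattering of linear waves at a step horizon was computed in \cite{recati}, and the nonlinear relaxation of black and white hole flows was studied in \cite{mp,mpz}. Condensates also carry dark solitons, so it is natural to ask what a horizon does to them.

Akbar, Gunara and Susanto \cite{ags} addressed this question with a stream potential. From simulations and a variational equation for the soliton position, they conjectured that a soliton always crosses a black hole horizon and breaks up. They also proposed a sufficient condition for destruction by a white hole. Their method does not give the number or the size of the fragments. Related work treats smooth flows, through a Hamiltonian approximation \cite{ik} or through a local kinematic criterion and simulations \cite{silva}. Recently Holmer and Malik \cite{hm} justified the effective motion of a single soliton in a slowly varying field coupled to the momentum. We know of no rigorous result on break-up or destruction at a sharp horizon.

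Our approach follows a classical picture: a long wave crosses an interface linearly, and the outgoing pulses then split under the Korteweg-de Vries (KdV) flow. It goes back to Tappert and Zabusky \cite{tz} and has been used formally for elastic bars \cite{kt} and quenches \cite{gs}. A rigorous counterpart for fast bright solitons and a point defect is due to Holmer, Marzuola and Zworski \cite{hmz}. The KdV limit of a homogeneous condensate was justified in \cite{bgss,cr}. The new difficulty is that the horizon can feed energy into the waves, and this gain has to be controlled for as long as the splitting takes.

We prove that a black hole converts a shallow soliton into three pulses of equal depth, and we follow them until at least four solitons have separated (Theorem~\ref{bh} and Corollary~\ref{fis}). For white holes we find the outgoing waves and their soliton content (Theorem~\ref{wh}). In particular, the destruction condition of \cite{ags} is necessary as well as sufficient for shallow solitons. The step may have any height. Deep solitons are not covered.

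\section{Mathematical model}

\subsection{Governing equation}

The model of \cite{ags} is
\begin{equation}\label{gov}
iu_t=-i\V(x)u_x-\tfrac12u_{xx}-u+|u|^2u,\qquad
\V=\begin{cases}v_l,&x\le0,\\ v_r,&x>0.\end{cases}
\end{equation}
The sound speed is $1$. A black hole has $0\le v_l<1<v_r$ and a white hole has $0\le v_r<1<v_l$. All constants may depend on $v_l,v_r$. We write $n_u=|u|^2-1$, $w_u=\Im(u_x/u)$ and $\langle s\rangle=1+|s|$, and $\mathcal S$ is the Schwartz space.

For a constant stream $V$ there is the soliton
\begin{equation}\label{sol}
u_s=\e\tanh\e\big(x-(V+v)t\big)+iv,\qquad v=\sigma\sqrt{1-\e^2},\quad\sigma=\pm1 .
\end{equation}
We call it co-propagating if $\sigma=1$ and counter-propagating if $\sigma=-1$. Let $V$ be the stream on the side from which it comes, and put
\[
c_0=V+\sigma,\qquad t_1=\e^{-5/4}.
\]
Throughout, $u$ is the solution of \eqref{gov} with $u(-t_0)=u_s(-t_0)$, where $t_0\ge t_1$ is arbitrary. All estimates are uniform in $t_0$. For small $\e$ there are only four ways to approach a horizon. A black hole is reached from the left with $\sigma=1$. A white hole is reached from the left with $\sigma=\pm1$, or from the right with $\sigma=-1$.

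The Cauchy problem is standard. The gauge $\exp(i\int_0^x\V)$ turns $\frac i2\partial_x^2-\V\partial_x$ into $\frac i2\partial_x^2+\frac i2\V^2+\frac12(v_r-v_l)\delta(x)$. By Duhamel's formula and the $L^4_tL^\infty_x$ Strichartz estimate and its dual, the former operator therefore generates a semigroup on $L^2$ with domain $H^2$. Take a smooth $u_*$ that is constant near $0$ and equals the limits of $u_s$ near $\pm\infty$. The remaining terms in the equation for $u-u_*$ are locally Lipschitz on $H^2$, so there is a unique local solution with $u-u_*\in C_tH^2\cap C^1_tL^2$. While $u$ is bounded, Gronwall's lemma bounds $u-u_*$ and $u_t$ in $L^2$, and the solution continues.

\subsection{Linear waves at the horizon}

Linearising \eqref{gov} about $u=1$ and allowing a source $F=(F_1,F_2,F_3)$ gives
\begin{equation}\label{lin}
n_t+\V n_x+w_x=F_1,\qquad w_t+\mu_x=F_3,\qquad \mu=\V w+n-\tfrac14n_{xx}-F_2 .
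\end{equation}
For $F=0$ and time dependence $e^{st}$, the vector $Y=(n,n_x,w,\mu)$ is continuous at $x=0$. On each side it solves
\[
Y'=\mathsf AY,\qquad
\mathsf A=\begin{pmatrix}0&1&0&0\\4&0&4V&-4\\-s&-V&0&0\\0&0&-s&0\end{pmatrix}.
\]
The eigenvalues $\kappa$ come from the four points $(\kappa,\lambda)$ with
\begin{equation}\label{disp}
\lambda^2+\kappa^2/4=1,\qquad s=-\kappa(V+\lambda).
\end{equation}
The right and left eigenvectors are
\[
\mathbf e=\big(1,\kappa,\lambda,\lambda(V+\lambda)\big),\qquad
\mathbf l=\big(\lambda^2+V\lambda-1,-\kappa/4,\lambda,1\big).
\]

For $\Re s>0$ no $\kappa$ is imaginary. Since $\kappa^4\sim-4s^2$ for large $s$, two lie in each half-plane. Let $E_l(s)$ be the spectral subspace with $\Re\kappa>0$ for $V=v_l$, and $E_r(s)$ the one with $\Re\kappa<0$ for $V=v_r$. We call their modes outgoing.

Two points of \eqref{disp} merge only if $2\lambda^2+V\lambda=1$. Then either $s$ is real and nonzero, or $s=s_0$ and $\kappa=\kappa_0$ are both imaginary. In the latter case $s-s_0\sim i\beta(\kappa-\kappa_0)^2$ with real $\beta\ne0$, so the merging points come from opposite half-planes. Hence, for some $\gamma_0\in(0,\frac12)$, points from the same half-plane stay distinct on the closed strip $0\le\Re s\le\gamma_0$.

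At $s=0$ there are two long waves, with $\kappa=0$, $\lambda=\pm1$ and speeds $V\pm1$. The other two modes have $\lambda=-V$ and $\kappa=\pm2\sqrt{1-V^2}$. They are evanescent if $V<1$ and are short waves if $V>1$. As the long waves have $\kappa\sim-s/(V\pm1)$, the outgoing vectors at $s=0$ are
\begin{align}
\text{black:}&\quad E_l:\ (1,0,-1,1-v_l),\ (1,2\sqrt{1-v_l^2},-v_l,0);& E_r&:\ (1,0,\pm1,1\pm v_r);\label{eb}\\
\text{white:}&\quad E_r:\ (1,0,1,1+v_r),\ (1,-2\sqrt{1-v_r^2},-v_r,0);& E_l&:\ (1,\pm ik_*,-v_l,0),\label{ew}
\end{align}
where $k_*=2\sqrt{v_l^2-1}$.

The next lemma says that no transonic step is linearly unstable. It is a uniform Lopatinski condition in the sense of Kreiss \cite{kreiss}.

\begin{lemma}\label{lop}
We have $E_l\oplus E_r=\mathbb C^4$ for $\Re s>0$, and the same holds for their limits on the imaginary axis. The angle between the two subspaces is at least $c\langle s\rangle^{-M}$ for some $c,M>0$.
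\end{lemma}

\begin{proof}
At $s=0$ this is read off from \eqref{eb}--\eqref{ew}, since $v_l\ne v_r$. For $s\ne0$ put $\kappa=4z/(1+z^2)$ and $\lambda=(1-z^2)/(1+z^2)$. Then $\Re\kappa$ and $\Re z$ have the same sign, and \eqref{disp} becomes
\begin{equation}\label{quart}
z^4+\frac{4(V-1)}sz^3+2z^2+\frac{4(V+1)}sz+1=0 .
\end{equation}
The two values of $V$ have no root in common, and $\mathbf e$ is proportional to
\[
\big(4z+4z^3,\ 16z^2,\ 4z-4z^3,\ s(z^4-1)\big).
\]
A nonzero functional annihilating $E_l+E_r$ thus gives a nonzero polynomial of degree at most four whose $z^0$ and $z^4$ coefficients are opposite. It vanishes at the four outgoing roots, counted with multiplicity, so their product is $-1$.

Let $\Pi(s,V)$ be the product of the two roots of \eqref{quart} from the right half-plane. The other two have product $1/\Pi$. We must therefore show that $\Pi(s,v_l)+\Pi(s,v_r)\ne0$.

Let $\Re s>0$ and suppose that $\Pi$ is real. A product of two numbers in the open right half-plane is not in $(-\infty,0]$, so $\Pi>0$. Factor \eqref{quart} as $(z^2-Sz+\Pi)(z^2+S'z+1/\Pi)$ with $\Re S,\Re S'>0$. Then
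\[
SS'=\frac{(\Pi-1)^2}\Pi,\qquad S'-S=\frac{4(V-1)}s,\qquad \Pi S'-\frac S\Pi=\frac{4(V+1)}s .
\]
The first relation gives $\Pi\ne1$. The other two then show that $sS$ and $sS'$ are real. Hence $s^2$ is real, and so is $s$.

It follows that $\Pi>0$ for real $s$, and that $\Im\Pi$ has one strict sign on each connected set $\{\Re s>0,\ \pm\Im s>0,\ V\ge0\}$. This settles $\Re s>0$.

Now let $s=i\omega\ne0$. For $V<1$ both functions $k(V\pm\sqrt{1+k^2/4})$ have nonvanishing derivative and range $\mathbb R$. So exactly two roots are imaginary, and the others form a pair $z,-\bar z$. Thus $\Pi$ is a nonzero imaginary number times a number with positive real part, and $\Im\Pi\ne0$. On the supersonic side $\Im\Pi$ is zero or has the same sign, so the sum is again nonzero.

By compactness, the infimum of the angle over $\Re s>0$, $|s|\le R$ is positive. It is a semialgebraic function of $R$, so it decays at most like a power \cite[Appendix A.2]{horm}.
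\end{proof}

We next show that the field near the horizon is controlled uniformly in time, even with sources that travel along with outgoing pulses. Let $\chi=\sech x$.

\begin{lemma}\label{loc}
Let $(n,w)\in C([0,T];H^1\times L^2)$ solve \eqref{lin}, and extend it by zero to $t<0$. Suppose that
\[
F=F'+F''+\sum_{j=1}^3W_j(x-c_jt)G_j,
\]
where $c_j\neq0$ and $G_j=0$ for $c_jx<0$. Put
\[
\mathcal N=\|(n,w)(0)\|_2+\|F'\|_{L^1_{t,x}}+\|F''\|_{L^1_tL^2_x}+\sum_j\|W_j\|_{L^2\cap L^\infty}\|G_j\|_{L^2_{t,x}} .
\]
For $\varphi\in C_c^\infty(0,1)$, with convolution in time,
\[
\|\chi^{1/2}\varphi*(n,w)\|_{L^2([0,T]\times\mathbb R)}\le C_\varphi\mathcal N,
\]
where $C_\varphi$ does not depend on $T$.
\end{lemma}

\begin{proof}
The Laplace transform over $[0,T]$ gives $Y'=\mathsf AY+H$, where
\[
H=\big(0,\,-4\hat F_2,\,\hat F_1+n(0),\,\hat F_3+w(0)\big)-e^{-sT}\big(0,0,n(T),w(T)\big).
\]
By Lemma~\ref{lop} this system has a unique tempered solution, analytic in $\Re s>0$. On each half-plane $\Re s\ge\gamma>0$, $|\Re\kappa|$ is bounded below by a power of $\langle s\rangle$, so the solution operator is polynomially bounded there. Since $\hat\varphi$ decays rapidly, a shift of contour shows that the term with $e^{-sT}$ contributes nothing to $\varphi*(n,w)$ for $t<T$. We drop it.

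Let $s=\gamma+i\omega$ with $0<\gamma\le\gamma_0$, and let $\|\cdot\|_\gamma$ be the norm of $L^2(\langle\omega\rangle^{-2}d\omega)$. For $x\ge0$, let $\kappa_1,\kappa_2$ be the eigenvalues with positive real part. Then
\[
\mathbf l_jY(s,x)=-\mathbf l_jI_j(s,x),\qquad I_j(s,x)=\int_x^\infty e^{-\kappa_j(x'-x)}H(s,x')\,dx' .
\]
We claim that, uniformly in $x$ and $\gamma$,
\begin{equation}\label{I}
\|I_j(\cdot,x)\|_\gamma\le C\mathcal N .
\end{equation}

The proof is a form of Littlewood's subordination principle. Let $g\in L^2(0,\infty)$ have Laplace transform $\hat g$, and let $P$ be the Poisson integral of the boundary values of $|\hat g|^2$. Then $|\hat g(z)|^2\le P(z)\le2\|g\|_2^2/\Re z$. Let $\Phi_j(s)$ be either $\kappa_j(s)$, or $s+c\kappa_j(s)$ with $c>0$. The function $\mathcal H=P(\Phi_1)+P(\Phi_2)$ is single-valued, nonnegative and harmonic in $\Re s>0$, the branch points being removable. Poisson's inequality at $s=1$ gives
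\begin{equation}\label{sub}
\|\hat g(\Phi_j)\|_\gamma^2\le\int\mathcal H(\gamma+i\omega)\frac{d\omega}{\langle\omega\rangle^{2}}\le C\mathcal H(1)\le C\|g\|_2^2 .
\end{equation}

The contribution of $F'$ to $I_j$ is bounded pointwise. The initial data and $F''$ are handled by \eqref{sub} with $\Phi_j=\kappa_j$ and Minkowski's inequality in $t$. For a term $W(x'-ct)G$ with $c>0$, put $y=x'-ct$. At fixed $y$ the time integral runs over $t\ge t_y=\max(0,(x-y)/c)$. It equals
\[
W(y)\,e^{-st_y-\kappa_j(y+ct_y-x)}\,\hat g_y(s+c\kappa_j),\qquad g_y(t)=G\big(t+t_y,\,y+c(t+t_y)\big).
\]
The exponential has modulus at most one. By \eqref{sub} and the Cauchy-Schwarz inequality in $y$, the contribution is at most $C\|W\|_2\|G\|_{L^2_{t,x}}$. This proves \eqref{I}. The side $x\le0$ is symmetric.

On the strip, $\mathbf l_1$ and $\mathbf l_2$ are independent, with a polynomial bound as in Lemma~\ref{lop}. Their common kernel is $E_r$. Hence, increasing $M$ if necessary,
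\[
\operatorname{dist}(Y(s,x),E_r)\le C\langle s\rangle^M\sum_j|I_j(s,x)|\qquad(x\ge0),
\]
and likewise for $E_l$ when $x\le0$. At $x=0$ both bounds hold, so Lemma~\ref{lop} controls $Y(s,0)$.

The orthogonal projection $Y_r$ of $Y$ on $E_r$ solves $Y_r'=\mathsf AY_r+O(\langle s\rangle\operatorname{dist}(Y,E_r)+|H|)$ for $x>0$. On $E_r$ we have $\|e^{x\mathsf A}\|\le C\langle s\rangle\langle x\rangle$. Minkowski's inequality, with Plancherel's theorem for the terms $W_jG_j$, gives $\|\int_0^x|H|\,dx'\|_\gamma\le C\langle x\rangle\mathcal N$. Altogether, on both sides,
\[
\|\langle s\rangle^{-M'}Y(\cdot,x)\|_\gamma\le C\langle x\rangle^2\mathcal N
\]
for some $M'$. Multiply by $\hat\varphi$, use Plancherel's theorem, integrate the square against $\chi$, and let $\gamma\to0$.
\end{proof}

\subsection{Error estimate}

Let $U$ be a nonvanishing approximate solution. Subscripts $1,2$ on $q,f,p$ denote real and imaginary parts. Put
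\[
\varrho=|U|^2,\quad q=\frac{U_x}U,\quad f=\frac{U_t+\V U_x-\frac i2U_{xx}}U-i(1-\varrho),\quad r=\|f_1\|_2+\|f_x\|_2 .
\]
We assume that $\varrho-1$ and $q$ are continuous in time with values in $H^1$, and that $r$ is bounded. Write
\[
u=Ue^\zeta,\qquad \zeta=a+ib,\qquad p=\zeta_x,\qquad X=\|(a,p)\|_2 .
\]
As a distance between $u$ and $U$, the quantity $X$ obeys the triangle inequality.

\begin{proposition}\label{stab}
There are $\eta,C>0$ with the following property. On a time interval $I$, let $|q|+|\varrho-1|\le\eta$ and $\int_I\|(q_1,q_x)\|_\infty dt\le\eta$. Assume also one of the following.
\begin{enumerate}
\item[(a)] $\int_I\|(q,\varrho-1)\|_\infty dt\le\eta$.
\item[(b)] The hole is black, and $|q|+|\varrho-1|\le\sum_{j=1}^3\mathbf 1_{c_jx>0}W_j(x-c_jt)$ with $|I|^{1/2}\|W_j\|_{L^2\cap L^\infty}\le\eta$.
\end{enumerate}
Let $D=X(\min I)+\|r\|_{L^1(I)}+\|r\|_{L^2(I)}$. If $(1+|I|)D\le\eta^2$, then $u$ exists on $I$ and $X\le CD$ there.
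\end{proposition}

\begin{proof}
Take $I=[0,T]$ and $X_*=\sup_IX$. By continuity we may assume $(1+T)X_*\le\eta$, provided we derive $X_*\le CD$ with $C$ independent of small $\eta$. Let $\beta(t)=\pi^{-1}\int\chi b\,dx$ and $\zeta^\circ=\zeta-i\beta$, and put
\begin{gather*}
y(t)=\|\chi^{1/2}(a,p)\|_2,\qquad \mathcal Y=\|y\|_{L^2(I)},\qquad Z=X_*+\mathcal Y,\\
\mathcal A=\|\chi^{1/2}\zeta^\circ\|_{L^2(I\times\mathbb R)},\qquad
\mathcal B=\|\zeta^\circ\|_{L^2(I;L^\infty(-1,1))} .
\end{gather*}
Call a quantity \emph{negligible} if, for every $\theta>0$, it is at most $\theta Z+C_\theta D$ once $\eta$ is small enough. The geometric mean of $Z$ and a negligible quantity is negligible. It suffices to prove that $Z$ is negligible.

\emph{Step 1: two identities.} We use a relative energy (cf.\ \cite{glt}) and a localised momentum (cf.\ \cite{bgs}). With $\rho=|u|^2$ and $m=\rho-\varrho$, which is comparable to $a$,
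\begin{align}
\zeta_t+\V p&=i\big(\tfrac12p_x+\tfrac12p^2+qp-m\big)-f,\label{zeta}\\
m_t+(\V+q_2)m_x+(\rho p_2)_x+q_{2,x}m&=-2\varrho f_1 .\label{m}
\end{align}
Since $\rho_x=2\rho(q_1+p_1)$, differentiating \eqref{zeta} gives
\[
p_t+(\V p)_x=\frac i{2\rho}(\rho p_x)_x-(q_2+p_2)p_x+iq_xp-im_x-f_x .
\]
We pair this with $\rho\bar p$, which is allowed because $p\in H^1$ and $p_t\in H^{-1}$. Using \eqref{m} and $\rho_t+\V\rho_x+(\rho(q_2+p_2))_x=0$, we obtain
\begin{equation}\label{energy}
\frac{d}{dt}\int\frac{\rho|p|^2+m^2}2=\frac{v_r-v_l}2\big(m^2-\rho|p|^2\big)\Big|_{x=0}-\int q_{2,x}\big(\rho|p|^2+\tfrac12m^2\big)+O(rX).
\end{equation}

Next write $b_t=-\Gamma-f_2$, where
\[
\Gamma=(\V+q_2)p_2+m-\tfrac12p_{1,x}-q_1p_1+\tfrac12(p_2^2-p_1^2).
\]
From \eqref{m} and $m_x=2\rho p_1+2mq_1$,
\[
m_tp_2+m_x\Gamma=-\big(\tfrac12\rho|p|^2-\tfrac12m^2+q_1mp_1\big)_x+O\big((|q_1|+|q_x|)(|p|^2+m^2)+|f_1p|\big).
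\]
Let $\phi'=\chi$ with $\phi$ bounded. Then
\[
\frac d{dt}\int\phi mp_2=\int\phi(m_tp_2+m_x\Gamma)+\int\chi m\Gamma+O(rX).
\]
The term $p_{1,x}$ in $\int\chi m\Gamma$ contributes $\int\chi\rho p_1^2\ge0$, up to $O(\int\chi|mp|)$. The other terms of that integral are $O(\int\chi|m|(|m|+|p|+|p|^2))$. Integrating in time therefore gives
\begin{equation}\label{virial}
\mathcal Y^2\le C\big(\mathcal A^2+X_*\sup_I\|a\|_2+\eta X_*^2+DX_*\big).
\end{equation}

\emph{Step 2: $\mathcal A$ and $\mathcal B$ are negligible.} The pair $(n,w)=(2a,p_2)$ solves \eqref{lin} with
\begin{gather*}
F_1=-2(p_1p_2+q_1p_2+q_2p_1+f_1),\qquad F_3=-f_{2,x},\\
F_2=\tfrac12(p_1^2-p_2^2)+q_1p_1-q_2p_2+2a-m .
\end{gather*}
Thus
\[
|F|\le C\big(|p|^2+a^2+(|q|+|\varrho-1|)(|p|+|a|)+|f_1|+|f_x|\big).
\]
In Lemma~\ref{loc} we put the quadratic terms in $F'$ and the residual in $F''$. The remaining terms go into $F''$ in case (a) and into $\sum W_jG_j$ in case (b). This gives $\mathcal N\le C(D+\eta X_*)$.

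Let $g=\chi^{1/2}\zeta^\circ$, extended by zero to $t<0$. Poincar\'e's inequality for the weight $\chi$, together with \eqref{zeta}, gives
\begin{equation}\label{g}
\|g\|_{H^1}\le Cy,\qquad \|\chi^{1/2}(f+i\beta')\|_2+\|g_t\|_{H^{-1}}\le C(y+r).
\end{equation}
By interpolation, $\|g-g(\cdot-t')\|^2_{L^2(I\times\mathbb R)}\le Ct'(Z+D)^2$ for $t'>0$. Choose $\varphi\ge0$ with integral one and support in $(0,\theta^2)$. Lemma~\ref{loc} and Poincar\'e's inequality then give
\[
\mathcal A\le C\theta(Z+D)+\|\varphi*g\|_{L^2(I\times\mathbb R)}\le C\theta(Z+D)+C_\theta(D+\eta X_*).
\]
So $\mathcal A$ is negligible. So is $\mathcal B$, because $\mathcal B^2\le C\mathcal A\mathcal Y$.

\emph{Step 3: black holes.} Here $v_r>v_l$, so the boundary term in \eqref{energy} is at most $Ca(t,0)^2$. Hence $X_*^2\le C(\mathcal B^2+D^2+\eta X_*^2+DX_*)$, and $X_*$ is negligible. By \eqref{virial}, so is $\mathcal Y$.

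\emph{Step 4: white holes.} We first show that $\sup_I\|a\|_2$ is negligible. Let $K(x)=\theta^{-1}K_0(x/\theta)$, where $K_0\in C_c^\infty(-1,1)$ is even, has integral one and has nonnegative Fourier transform. Put $K_1=K-K''/4$ and, with convolution in space,
\[
\mathcal E=\tfrac12\int(w\,K*w+n\,K_1*n).
\]
Then $\|n\|_2^2\le2\mathcal E+C\theta^2X^2$. By \eqref{lin} and the oddness of $K'$ and $K_1'$,
\begin{multline*}
\frac{d\mathcal E}{dt}=(v_r-v_l)\Big[\iint_{x'<0<x}\big(K'(x-x')w(x)w(x')+K_1'(x-x')n(x)n(x')\big)\,dx\,dx'\\
+n(0)(K_1*n)(0)\Big]+O_\theta\big(X\|F\|_{L^1+L^2}\big).
\end{multline*}
The bracket involves only $|x|,|x'|\le1$. Writing $w=(b-\beta)_x$ and integrating by parts, we see that it is $O_\theta(\|\zeta^\circ\|^2_{L^\infty(-1,1)})$. As we are in case (a),
\[
\mathcal E\le C_\theta\big(D^2+\mathcal B^2+X_*(D+\eta X_*)\big).
\]
So $\sup_I\|a\|_2$ is negligible, and by \eqref{virial} so is $\mathcal Y$.

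Finally let $\psi=\vartheta(x)(e^{\zeta^\circ}-1)$, where $\vartheta\in C_c^\infty(-1,1)$ equals $1$ near $0$. By \eqref{zeta} and \eqref{g}, the function $G=\psi_t-\frac i2\psi_{xx}$ is supported in $|x|\le1$ and obeys $\|G\|_2\le C(y+r)$. The smoothing estimates of Kenig, Ponce and Vega \cite{kpv} state that
\[
\|\psi_x\|_{L^\infty_xL^2_t}\le C\big(\|\psi(0)\|_{H^{1/2}}+\|G\|_{L^1_xL^2_t}\big).
\]
Hence $\|p(\cdot,0)\|_{L^2(I)}\le C(D+\mathcal Y)$. This controls the boundary term in \eqref{energy}, so $X_*$ is negligible.
\end{proof}

\subsection{The collision}

Near $s=0$ the four points \eqref{disp} are analytic in $s$. Let index $0$ denote the long wave with $\lambda(0)=\sigma$ on the incoming side, and set $d_0=1$. By Lemma~\ref{lop} there are unique analytic coefficients $d_j(s)$ of the four outgoing modes such that
\[
\Psi(s,x)=\sum_jd_j\mathbf e_je^{\kappa_jx},
\]
with each term restricted to its own half-line, is continuous at $x=0$.

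For a black hole, \eqref{eb} and the identity
\begin{equation}\label{match}
\begin{split}
(1,0,1,1+v_l)+(1,0,-1,1-v_l)&=(2,0,0,2)\\
&=(1,0,1,1+v_r)+(1,0,-1,1-v_r)
\end{split}
\end{equation}
show that $d_j(0)=1$ for all three outgoing long waves, and that $d_j(0)=0$ for the evanescent mode.

Let $\hat g_\e$ be the Fourier transform of $-\e^2\sech^2(\e c_0t)$, and let $\vartheta(\omega)$ be a fixed even cutoff to a small neighbourhood of $0$. Then
\[
(n^L,n^L_x,w^L,\mu^L)=\frac1{2\pi}\int\vartheta(\omega)\hat g_\e(\omega)e^{i\omega t}\Psi(i\omega,x)\,d\omega
\]
is a real solution of \eqref{lin} with $F=0$.

In a propagating mode with group velocity $c_j$, substitute $\kappa_j(i\omega)=\kappa_j(0)+i\e\xi$. Then $\omega=-c_j\e\xi+O(\e^2\xi^2)$. For $|t|\le t_1$, Taylor expansion of the integrand shows that the mode contributes, on its half-line,
\begin{equation}\label{mode}
\begin{gathered}
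-\e^2e^{\kappa_j(0)x}\mathbf G_j\big(t,\e(x-c_jt)\big),\\
\mathbf G_j(t,y)=d_j(0)\mathbf e_j(0)\sech^2(y/\ell_j)+O(\e+\e^2|t|)\quad\text{in }\mathcal S,\qquad \ell_j=|c_j/c_0| .
\end{gathered}
\end{equation}
For long waves, $\omega=-c_j\e\xi+O(\e^3\xi^3)$ and $\lambda=\pm1+O(\e^2\xi^2)$. Their error is therefore $O(\e)$, and they have $w=\pm n$ with relative error $O(\e^2)$. For the incoming wave the relative error in $n$ and $w$ is $O(\e^2+\e^3|t|)$.

The evanescent term and its $x$-derivatives are $O(\e^2e^{-c|x|}\langle\e t\rangle^{-M})$ for every $M$, with an extra factor $\e$ for a black hole. Since $\e t_1=\e^{-1/4}$, only the incoming wave is present at $t=-t_1$ and only the outgoing propagating waves at $t=t_1$, up to $O(\e^\infty)$. At those times the restrictions to half-lines may be dropped.

Define $U^L=\exp(\frac12n^L+ib^L)$, where $b^L_x=w^L$ and $b^L_t=-\mu^L$.

\begin{proposition}\label{coll}
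For small $\e$, $u$ exists up to $t=t_1$. At that time the distance $X$ from $u$ to $U^L$ is $O(\e^{13/4})$ for a black hole and $O(\e^{9/4})$ for a white hole.
\end{proposition}

\begin{proof}
For $t\le-t_1$, multiply $u_s$ by a constant phase so that $\log u_s\to0$ at the end facing the horizon. Take $U=\exp(\vartheta_0\log u_s)$, where the smooth cutoff $\vartheta_0$ vanishes near $0$ and beyond the horizon, and equals $1$ for $|x|\ge1$ on the incoming side. Then $r\le Ce^{-c\e|t|}$ and $X(-t_0)\le Ce^{-c\e t_0}$. Since $\e^2t_1\to0$, Proposition~\ref{stab}(a) applies on successive intervals of length $t_1$. It gives
\[
X(-t_1)\le\sum_{k\ge1}C^kt_1e^{-ck\e^{-1/4}}=O(\e^\infty).
\]

By \eqref{sol} and the bounds on the incoming wave, the distance from $u_s$ to $U^L$ at $t=-t_1$ is
\[
O\big(\e^{3/2}(\e^2+\e^3t_1)\big)=O(\e^{13/4}).
\]
On $[-t_1,t_1]$ take $U=U^L$. Its residual is
\[
f=-\tfrac i2q^2+i\big(e^{n^L}-1-n^L\big).
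\]
Both $q$ and $n^L$ are $O(\e^2)$ in $L^\infty$ and $O(\e^{3/2})$ in $L^2$.

For a black hole, \eqref{match} gives $\|(q_1,q_x)\|_\infty=O(\e^3)$, so $r=O(\e^{9/2})$ and $D=O(\e^{13/4})$. For a white hole, $\|(q_1,q_x)\|_\infty=O(\e^2)$, so $r=O(\e^{7/2})$ and $D=O(\e^{9/4})$. In both cases $t_1D\to0$, and Proposition~\ref{stab}(a) applies.
\end{proof}

\subsection{Counting solitons}

In a constant stream, \eqref{gov} preserves the spectrum of the Zakharov-Shabat operator \cite{zs}
\[
L=\begin{pmatrix}-i\partial_x&u\\ \bar u&i\partial_x\end{pmatrix}.
\]
Each eigenvalue $\lambda\in(-1,1)$ represents a dark soliton of amplitude $\sqrt{1-\lambda^2}$. Let $A_1\ge A_2\ge\cdots$ be these amplitudes, completed by zeros.

\begin{lemma}\label{count}
Suppose that $u$ does not vanish and that, up to $o(\e^{3/2})$ in $L^2$,
\[
(n_u,w_u)=-\e^2\sum_j(1,\sigma_j)Q_j\big(\e(x-x_j)\big)+\e^2\Re\big[e^{ikx}\mathbf S(\e(x-x_*))\big].
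\]
Here the sum is finite, $\sigma_j=\pm1$, $k\ne0$ is fixed, and $\e|x_i-x_j|\to\infty$ for $i\ne j$. The real functions $Q_j$ and the vector function $\mathbf S$ range over bounded subsets of $\mathcal S$.

List in decreasing order all $\alpha>0$ for which $-\alpha^2$ is an eigenvalue of some $-\partial_y^2-2Q_j$, with repetitions, and complete the list by zeros. Then $A_m/\e$ differs from its $m$th term by $o(1)$.
\end{lemma}

\begin{proof}
Let $\tau_1,\tau_3$ be Pauli matrices. Conjugation by $\exp(\frac i2\tau_3\arg u)$ turns $L$ into $\tilde L=-i\tau_3\partial_x+|u|\tau_1+w_u/2$. Since $\tau_1$ and $\tau_3$ anticommute,
\begin{multline*}
\|\tilde L\phi\|_2^2-\|\phi\|_2^2=\|\phi'\|_2^2+\int\big\langle(n_u+w_u\tau_1)\phi,\phi\big\rangle\\
+O\Big(\int(|n_u|+|w_u|)|\phi||\phi'|+(n_u^2+w_u^2)|\phi|^2\Big).
\end{multline*}
Put $\|\phi\|_\e^2=\|\phi'\|_2^2+\e^2\|\phi\|_2^2$. Then $\|\phi\|_\infty^2\le C\e^{-1}\|\phi\|_\e^2$ and $\|\phi\|_4^2\le C\e^{-3/2}\|\phi\|_\e^2$. So the last term is $O(\e)\|\phi\|_\e^2$. After one integration by parts, so is the contribution of $\mathbf S$. The $L^2$ error contributes $o(1)\|\phi\|_\e^2$.

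Diagonalising $\tau_1$, we are left with the form of the direct sum of the two operators
\[
-\partial_x^2-2\e^2\sum_{\sigma_j=\pm1}Q_j(\e(x-x_j)),
\]
one for each sign. Its min-max values thus differ by $o(\e^2)$ from those of $L^2-1$, which are $-A_m^2$. In the variable $y=\e x$ the wells are far apart. A partition of unity whose derivatives tend to zero decouples them with error $o(1)$, which gives the claim.
\end{proof}

We will use the P\"oschl-Teller spectrum. For $h>0$, the eigenvalues of $-\partial_y^2-2h\sech^2(y/\ell)$ are
\begin{equation}\label{pt}
-(\nu-k)^2/\ell^2,\qquad k\in\mathbb Z,\quad 0\le k<\nu,\qquad \nu(\nu+1)=2h\ell^2,\quad\nu>0.
\end{equation}
For $h<0$ there are none.

\section{Discussion}

\subsection{Black holes}

The three outgoing long waves have speeds and polarities
\[
(c_1,\sigma_1)=(v_l-1,-1),\qquad(c_2,\sigma_2)=(v_r-1,-1),\qquad(c_3,\sigma_3)=(v_r+1,1).
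\]
Let $\ell_j=|c_j|/(1+v_l)$, and define $\nu_j>0$ by $\nu_j(\nu_j+1)=2\ell_j^2$. Let $Q_j(\tau,y)$ solve
\begin{equation}\label{kdv}
\sigma_jQ_\tau=\tfrac32QQ_y+\tfrac18Q_{yyy}
\end{equation}
with $Q_j(0,y)=\sech^2(y/\ell_j)$.

\begin{theorem}\label{bh}
Let $0\le v_l<1<v_r$ and $T>0$. For small $\e$ the solution $u$ exists up to $t=T\e^{-3}$. For $t_1\le t\le T\e^{-3}$,
\[
(n_u,w_u)=-\e^2\sum_{j=1}^3(1,\sigma_j)\,Q_j\big(\e^3t,\e(x-c_jt)\big)+O(\e^{5/2})\quad\text{in }H^1\times L^2,
\]
and the error in $n_u$ is $O(\e^3)$ in $L^\infty$.

As $\e\to0$, uniformly over these times, the ratios $A_m/\e$ tend to the numbers
\[
\alpha_{jk}=\frac{\nu_j-k}{\ell_j},\qquad j=1,2,3,\quad k\in\mathbb Z,\quad 0\le k<\nu_j,
\]
in decreasing order and followed by zeros. There are
\[
N=1+\lceil\nu_2\rceil+\lceil\nu_3\rceil\ge4
\]
of them, and exactly one belongs to the reflected pulse.
\end{theorem}

\begin{proof}
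On bounded time intervals the KdV flow maps bounded subsets of $\mathcal S$ to bounded subsets, and on such sets it is Lipschitz in every $H^k$ (see \cite{kato}). Let $\tilde Q_j$ solve \eqref{kdv}, with value at $\tau=\e^3t_1$ equal to the first component of $\mathbf G_j(t_1,\cdot)$. By \eqref{match} and \eqref{mode}, $\tilde Q_j-Q_j=O(\e)$ in every $H^k$ for $\tau\le T$.

Choose cutoffs $\vartheta_j(x/t)$, equal to $1$ near $x/t=c_j$, whose supports are disjoint and avoid $0$. Define $U$ by $\arg U(t,0)=0$ and
\[
\varrho=1-\e^2\sum_j\vartheta_j\tilde Q_j,\qquad
\varrho q_2=\sum_j\vartheta_j\sigma_j\Big[-\e^2\tilde Q_j+\e^4\big(\tfrac34\tilde Q_j^2+\tfrac18\tilde Q_{j,yy}\big)\Big],
\]
with $\tilde Q_j$ evaluated at $(\e^3t,\e(x-c_jt))$. Where $\vartheta_j\ne1$ we have $|y|\ge c\e^{-1/4}$, so the cutoffs cause only $O(\e^\infty)$ errors.

On the $j$th pulse, $\partial_t+\V\partial_x=-\sigma_j\e\partial_y+\e^3\partial_\tau$ and
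\[
q_2=\sigma_j\Big[-\e^2\tilde Q_j+\e^4\big(\tfrac18\tilde Q_{j,yy}-\tfrac14\tilde Q_j^2\big)\Big]+O(\e^6).
\]
Using \eqref{kdv}, we find
\begin{align*}
2\varrho f_1&=\varrho_t+\V\varrho_x+(\varrho q_2)_x=O(\e^\infty),\\
f_{2,x}&=q_{2,t}+\Big(\V q_2+\tfrac12q_2^2+\varrho-\frac{(\sqrt\varrho)_{xx}}{2\sqrt\varrho}\Big)_x\\
&=\e^5\big(-\sigma_j\tilde Q_{j,\tau}+\tfrac32\tilde Q_j\tilde Q_{j,y}+\tfrac18\tilde Q_{j,yyy}\big)+O(\e^7)=O(\e^7).
\end{align*}
The remainders decay rapidly in $y$, so $r=O(\e^{13/2})$.

At $t=t_1$ the distance from $U$ to $U^L$ is $O(\e^{7/2})$. Proposition~\ref{coll} therefore gives $X(t_1)=O(\e^{13/4})$. Moreover $\|(q_1,q_x)\|_\infty\le C\e^3$, and we may take $W_j(x)=C\e^2\langle\e x\rangle^{-1}$, whose norm is $O(\e^{3/2})$.

Split $[t_1,T\e^{-3}]$ into a number of intervals, independent of $\e$, each of length a small multiple of $\e^{-3}$. On each in turn, $D=O(\e^{13/4})$ and $|I|D=O(\e^{1/4})$. Proposition~\ref{stab}(b) gives $X=O(\e^{13/4})$ throughout. Replacing $\tilde Q_j$ by $Q_j$ yields the stated errors.

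Equation \eqref{kdv} preserves the spectrum of $-\partial_y^2-2Q$. Lemma~\ref{count} and \eqref{pt} thus give the $\alpha_{jk}$. Finally $\ell_1\le1<\ell_3$, so $\nu_1\le1<\nu_3$.
\end{proof}

The fragments can also be seen in the density. As $\tau\to\infty$, a Schwartz solution of \eqref{kdv} converges, uniformly on each region $-\sigma_jy\ge c\tau$ with $c>0$, to a sum of solitons
\[
\alpha^2\sech^2\alpha\big(y+\tfrac12\sigma_j\alpha^2\tau-y_\alpha\big),
\]
one for each eigenvalue $-\alpha^2$ \cite{tanaka,gt}. Combining this with the $L^\infty$ bound of Theorem~\ref{bh} gives the following.

\begin{corollary}\label{fis}
For any $\delta,R>0$ there is $T$ such that, for small $\e$, at time $T\e^{-3}$ there are $N$ disjoint intervals $|x-x_{jk}|\le R/\e$ on which
\[
\Big|\,|u|^2-1+(\e\alpha_{jk})^2\sech^2\e\alpha_{jk}(x-x_{jk})\Big|\le\delta\e^2 .
\]
Exactly one of these intervals lies outside the black hole.
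\end{corollary}

This proves the conjecture of \cite{ags} for shallow solitons. The equal depth of the three pulses has a simple origin. The states $\sqrt\rho\,e^{i(1-\rho)t}$ with constant $\rho$ solve \eqref{gov} for every $\V$, and the vector $(2,0,0,2)$ in \eqref{match} is their linearisation. Long waves thus obey $w=0$ at the horizon, whatever the height of the step.

For the stream $v_l=0$, $v_r=1.5$ simulated in \cite{ags}, the pulses have speeds $-1$, $0.5$, $2.5$ and relative widths $1$, $0.5$, $2.5$. They contain $1$, $1$ and $4$ solitons. The three solitons reported there may well be these three pulses. This comparison is only qualitative, since that simulation has $\e\approx0.44$.

\subsection{White holes}

A white hole emits one long wave and one packet of short waves. The packet has wavenumber $k_*$ and, by \eqref{disp}, group velocity $c_*=-(v_l^2-1)/v_l$. Put
\[
\ell=\frac{1+v_r}{|c_0|},\qquad \ell_*=\Big|\frac{c_*}{c_0}\Big|,\qquad B^2=\frac{2|c_0|}{v_l^2-1}\Big(\frac1\ell-\sigma\Big).
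\]

\begin{theorem}\label{wh}
Let $0\le v_r<1<v_l$, and let the soliton arrive in any of the three possible ways. There is a constant phase $\phi_*$ such that at $t=t_1$, up to $O(\e^{9/4})$ in $H^1\times L^2$,
\begin{multline*}
(n_u,w_u)=-\e^2\frac\sigma\ell\,(1,1)\sech^2\frac{\e(x-(1+v_r)t)}\ell\\
-\e^2B\,(1,-v_l)\sech^2\frac{\e(x-c_*t)}{\ell_*}\,\cos(k_*x+\phi_*).
\end{multline*}
At that time the following holds as $\e\to0$.
\begin{enumerate}
\item[(i)] If $\sigma=1$, one soliton has passed and it is deeper than the incoming one:
\[
\frac{A_1}\e\to\frac4{1+\sqrt{1+8\ell}}>1,\qquad \frac{A_2}\e\to0 .
\]
\item[(ii)] If $\sigma=-1$, the soliton has been destroyed: $A_1/\e\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{coll}, \eqref{ew} and \eqref{mode}, the expansion holds with some long-wave height $h$ and some packet amplitude $B$. Both are read off from $\Psi(0,x)$.

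At $s=0$, the equation $Y'=\mathsf AY$ shows that $\mu$ and
\[
\mathcal F=\mu n+\tfrac12(w^2-n^2)+\tfrac18n_x^2
\]
are constant on the whole line. The values of $(\mu,\mathcal F)$ on the individual waves are
\begin{align*}
\text{incoming wave:}&\quad(\sigma c_0,\ \sigma c_0),\\
\text{outgoing long wave:}&\quad\big((1+v_r)h,\ (1+v_r)h^2\big),\\
\text{short waves:}&\quad\big(0,\ \tfrac12(v_l^2-1)B^2\big),
\end{align*}
and $(0,0)$ on the evanescent mode. In $\mathcal F$, the cross terms between two long waves cancel, and all other cross terms have zero mean.

The incoming wave is on the left if $c_0>0$ and on the right if $c_0<0$. In either case, equating the two sides gives
\[
(1+v_r)h=\sigma|c_0|,\qquad \tfrac12(v_l^2-1)B^2=(1+v_r)h^2-\sigma|c_0| .
\]
Thus $h=\sigma/\ell$, and $B$ is as stated.

Now apply Lemma~\ref{count} and \eqref{pt}. If $\sigma=-1$, then $h<0$ and there is no eigenvalue. If $\sigma=1$, then $\ell=(1+v_r)/(1+v_l)<1$ and $\nu(\nu+1)=2\ell<2$. So there is exactly one eigenvalue, and $\nu/\ell=2/(1+\nu)$ is the stated limit.
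\end{proof}

Destruction therefore has a definite mechanism. The horizon turns a counter-propagating dip into a hump, which can bind no soliton, and sends an undulation upstream.

For a white hole, the destruction condition of \cite{ags} reduces to $-v_l<v<-v_r$. For small $\e$ it holds exactly when $\sigma=-1$, so Theorem~\ref{wh} shows that it is sharp in this limit. The variational ansatz of \cite{ags} keeps the amplitude fixed. Theorems~\ref{bh} and~\ref{wh} show that the amplitude in fact changes by a factor of order one.

\section{Conclusion}

We have determined the outcome of every collision between a sufficiently shallow dark soliton and a step horizon. A black hole produces $1+\lceil\nu_2\rceil+\lceil\nu_3\rceil\ge4$ solitons, whose separation we followed in the full equation. A white hole transmits a co-propagating soliton as a single deeper one and destroys a counter-propagating one. The proofs rest on the linear stability of all transonic steps and on an error estimate that limits the energy drawn from the horizon.

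The counts refer to solitons with amplitude comparable to $\e$, and much shallower ones are not excluded. For white holes the soliton content is established through the spectrum just after the collision. Following it to times of order $\e^{-3}$ would require further control of the undulation. The constants are not uniform as $v_l$ or $v_r$ approaches $1$. That limit, and the case of deep solitons, remain open.

\end{document}
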